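\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Essential tangle decompositions with every number of strings]{Three Conway spheres force essential tangle decompositions with every number of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every hyperbolic knot with three disjoint, pairwise non-parallel essential Conway spheres has an $n$-string essential tangle decomposition for all $n\geq 2$, and that two spheres are not enough. We obtain examples of the least possible bridge number and tunnel number. More generally, sufficiently many disjoint non-parallel decompositions with at most $m$ strings force a hyperbolic knot to have decompositions with arbitrarily many strings. We also determine which Montesinos knots and which composite knots have this property.
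\end{abstract}

\section{Introduction}

A sphere meeting a knot $K\subset S^3$ transversely in $2n$ points splits $K$ into two \textit{$n$-string tangles}. The decomposition, and the sphere, are called \textit{essential} if the sphere meets the exterior $E(K)$ in an incompressible and boundary incompressible surface. For $n=2$ one speaks of an \textit{essential Conway sphere}. Two disjoint spheres are \textit{parallel} if they cobound a product $S^2\times I$ in which $K$ is vertical. We write
$$\Sigma(K)=\{n : K \text{ has an $n$-string essential tangle decomposition}\}.$$
Thus $1\in\Sigma(K)$ exactly when $K$ is composite.

The set $\Sigma(K)$ is empty for small knots \cite{CGLS} and for tunnel number one knots \cite{GR}. Mizuma and Tsutsumi \cite{MT} showed that, for a fixed knot, decompositions without parallel strings have boundedly many strings. Nogueira \cite{N16} found that $\Sigma(K)$ can nevertheless be infinite: he constructed infinitely many prime knots with $\Sigma(K)=\{2,3,4,\ldots\}$, and composite knots for which $\Sigma(K)$ contains every positive integer. His prime examples are satellites, and he later constructed hyperbolic ones \cite{N21}. In both papers the knots are designed around the surfaces they are meant to contain. We show that no such design is needed, because a few Conway spheres already force the same conclusion.

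\begin{thm}\label{main}
Suppose that a knot $K$ has either
\begin{itemize}
\item[(a)] three pairwise disjoint, pairwise non-parallel essential Conway spheres; or
\item[(b)] two disjoint non-parallel essential Conway spheres such that each of the four arcs of $K$ between them runs from one sphere to the other.
\end{itemize}
Then $K$ has an $n$-string essential tangle decomposition for every $n\geq 2$, unless $K$ is a prime satellite knot of wrapping number two.\footnote{That is, $K$ lies in a knotted solid torus whose meridian disks meet $K$ in a minimum of two points.} In particular, the conclusion holds whenever $K$ is hyperbolic.
\end{thm}

\begin{cor}\label{plat}
For $\alpha\geq 2$ let $K_\alpha$ be the plat closure of the $6$-braid $\sigma_2^2\sigma_4^2\sigma_3^{-\alpha}\sigma_2^3\sigma_4^3$. These are distinct hyperbolic alternating knots of bridge number three and tunnel number two, each with two disjoint non-parallel essential Conway spheres. If $\alpha$ is odd then $\Sigma(K_\alpha)=\{2,3,4,\ldots\}$, and if $\alpha$ is even then $\Sigma(K_\alpha)=\{2\}$.
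\end{cor}

\begin{cor}\label{montesinos}
Let $K$ be a Montesinos knot of length $r$. Then $\Sigma(K)$ is empty if $r\leq 3$, is $\{2\}$ if $r=4$, and is $\{2,3,4,\ldots\}$ if $r\geq 5$.
\end{cor}

The even values of $\alpha$ show that the number three in Theorem \ref{main} is optimal. The odd values give the theorem of \cite{N16} with hyperbolic knots whose bridge number and tunnel number are, by \cite{GR}, as small as possible. The first of them has $13$ crossings. A similar principle holds for spheres with any number of strings, and for composite knots one sphere in a summand suffices.

\begin{thm}\label{general}
For every $m$ there is a number $N(m)$ with the following property. If a hyperbolic knot $K$ has $N(m)$ pairwise disjoint, pairwise non-parallel essential spheres, each with at most $m$ strings, then $\Sigma(K)$ contains an infinite arithmetic progression.
\end{thm}

\begin{thm}\label{composite}
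Let $K$ be a composite knot. If no prime summand of $K$ has an essential tangle decomposition, then $\Sigma(K)=\{1\}$. Otherwise $\Sigma(K)$ is infinite. Moreover, the following are equivalent: $2\in\Sigma(K)$; some prime summand has an essential Conway sphere; $\Sigma(K)$ contains every positive integer.
\end{thm}

The exception in Theorem \ref{main} and the hyperbolicity in Theorem \ref{general} cannot simply be dropped, as we explain at the end of the paper. For general prime knots our conditions are sufficient, and we do not claim that they are necessary. We also do not compute $N(m)$.

Our spheres are made by joining parallel copies of given spheres with nested tubes. This operation is not new. Oertel \cite{Oe} used it for Montesinos links and studied when the result is incompressible, so Corollary \ref{montesinos} is close to his work. L\'opez-Garc\'ia used nested tubes between parallel copies to get surfaces of large genus, as described in \cite[Section 2]{N21}. The main work here is to prove that a first incompressible tube must exist. For this we use Gordon's theorem on primitive curves \cite{Go} and the finiteness theorem of Freedman and Freedman \cite{FF}.

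In Section \ref{tubes} we show that one incompressible tube produces infinitely many essential spheres, and we prove Theorem \ref{composite}. Theorem \ref{main} and its corollaries are proved in Section \ref{conway}, and Theorem \ref{general} in Section \ref{many}. We work in the piecewise linear category, and $N(X)$ denotes a regular neighborhood of $X$.

\section{Meridional essential planar surfaces from nested tubes}\label{tubes}

The points where a surface meets $K$ are its \textit{punctures}. Compressing disks are disjoint from $K$, and incompressibility always refers to $E(K)$. An incompressible sphere with at least four punctures is essential. When a compressing disk meets an auxiliary incompressible surface we choose it so that the intersection is minimal. The intersection then has no closed curves, and none of its arcs cuts an unpunctured disk off the auxiliary surface.

A ball meeting $K$ in one unknotted arc has exterior with cyclic fundamental group, so it contains no essential sphere. This gives the following fact.
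\begin{itemize}
\item[(P)] If $K$ is prime and a twice-punctured sphere has an essential sphere on one side, then the other side meets $K$ in an unknotted arc and contains no essential sphere.
\end{itemize}

\begin{defn}
Two disjoint essential spheres $S_1,S_2$ bound disjoint balls $B_1,B_2$. The region $Y$ between them is their \textit{shell}. An arc of $K\cap Y$ is a \textit{through strand} if it runs from $S_1$ to $S_2$, and a \textit{hook} otherwise. The number of through strands is even and positive.

A \textit{bundle of width} $w\geq 1$ is an embedded cylinder $D^2\times I$ meeting $K$ in $\{w \text{ points}\}\times I$. It has \textit{levels} $D^2\times\{t\}$, two \textit{ends}, and a \textit{side} $\partial D^2\times I$. A bundle $C\subset Y$ \textit{joins} $S_1$ and $S_2$ if it meets them exactly in its ends, one on each. In that case let
$$S_1\#_C S_2=\partial(B_1\cup C\cup B_2).$$
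We call $B_1\cup C\cup B_2$ the \textit{inside} of this sphere. The bundle is \textit{good} if $S_1\#_C S_2$ is incompressible, and \textit{bad} otherwise. A through strand is identified with the bundle of width one around it.
\end{defn}

Every bundle below has a level that lies in an essential sphere and contains some, but not all, of its punctures. So its side is incompressible. We will often use the next observation.
\begin{itemize}
\item[(B)] Let a bundle meet an essential sphere $S$ exactly in its two ends. Then there is no disk, with interior disjoint from $K$, $S$ and the bundle, whose boundary consists of a spanning arc of the side and an arc in $S$.
\end{itemize}
Indeed, such a disk extends across the bundle to a boundary compressing disk for $S$.

\begin{lem}\label{inside}
The sphere $S_1\#_C S_2$ has no compressing disk on the inside.
\end{lem}
\begin{proof}
Let $D$ be such a disk, meeting the ends of $C$ minimally. If it meets them, an outermost arc $a$ cuts a disk $\Delta$ from $D$. If $\Delta\subset B_i$, then $\partial\Delta$ bounds an unpunctured disk in $S_i$, so $a$ cuts an unpunctured disk off an end of $C$. If $\Delta\subset C$, the product structure gives the same conclusion. Hence $D$ misses the ends. It then lies in $B_1$, $B_2$ or $C$, and in none of these can it be a compressing disk.
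\end{proof}

Now let $\mathcal F_0$ be a union of disjoint essential spheres, and let a bundle meet $\mathcal F_0$ exactly in levels $E_{-r},\ldots,E_{-1},E_1,\ldots,E_r$, in this order. Choose sub-bundles $C_1,\ldots,C_r$ of the same width, each thinner than the previous one, with the ends of $C_j$ in $E_{-j}$ and $E_j$. Obtain $\mathcal F_j$ from $\mathcal F_{j-1}$ by replacing the ends of $C_j$ with its side.

\begin{lem}\label{nested}
Suppose that each $C_j$ joins two different spheres of $\mathcal F_{j-1}$ and produces a sphere with at least four punctures. If $C_1$ is good, then every $\mathcal F_j$ consists of essential spheres.
\end{lem}
\begin{proof}
Assume that $\mathcal F_{j-1}$ and $\mathcal F_j$ consist of essential spheres and that $C_{j+1}$ is bad. By Lemma \ref{inside} there is a compressing disk $D$ in $Z$, the result of removing $C_{j+1}$ from the complementary region of $\mathcal F_j$ that contains it. A level of $C_j$ meets $Z$ in an incompressible annulus $A$. This annulus cuts $Z$ into two parts. Up to a collar, each part is a complementary region of $\mathcal F_{j-1}$ with a segment of $C_{j+1}$ removed.

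Make $D\cap A$ minimal, so that it consists of spanning arcs of $A$. An outermost one would cut off a disk whose boundary runs once along such a segment and returns in $\mathcal F_{j-1}$, contrary to (B). So $D\cap A=\emptyset$, and $\partial D$ can be slid into $\mathcal F_{j-1}$. There it bounds an unpunctured disk. That disk contains no end of a bundle, so $D$ is not a compressing disk.
\end{proof}

\begin{lem}\label{progression}
Let $S_1,S_2$ be essential spheres with $n_1,n_2$ strings, joined by a good bundle $C$ of width $w$.
\begin{itemize}
\item[(a)] If $w=1$ and $n_2\geq 2$, then $n_1+k(n_2-1)\in\Sigma(K)$ for all $k\geq 0$.
\item[(b)] If $w<n_1,n_2$ and $C$ extends to a bundle meeting each $S_i$ in exactly two levels, then $n_2+k(n_1+n_2-2w)\in\Sigma(K)$ for all $k\geq 0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Take $S_1$ together with $k$ parallel copies $b_1,\ldots,b_k$ of $S_2$, numbered starting from the shell. Following $K$ from $C$ in one direction, we cross $b_1,\ldots,b_k$. In the other direction we cross $S_1$ some number $q\geq 2$ of times, and then cross $b_1,\ldots,b_k$ along another through strand. Add $k$ nested tubes. The $j$th tube joins $b_j$ to $S_1$ if $j\leq q$, and to $b_{j-q}$ if $j>q$. So the spheres are joined in the pattern of a tree. The result is one sphere with $2n_1+2kn_2-2k$ punctures, and it is essential by Lemma \ref{nested}.

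(b) Take parallel copies $a_1,\ldots,a_k$ of $S_1$ and $b_1,\ldots,b_{k+1}$ of $S_2$, numbered starting from the shell. In its two directions the extended bundle crosses
$$a_1,\ldots,a_k,a_k,\ldots,a_1\qquad\text{and}\qquad b_1,\ldots,b_{k+1},b_{k+1},\ldots,b_1.$$
Add $2k$ nested tubes. They join $a_l$ to $b_l$ for $l\leq k$, $a_k$ to $b_{k+1}$, and $a_l$ to $b_{l+2}$ for $l<k$. This is a connected graph with $2k+1$ vertices and $2k$ edges, hence a tree. Each copy keeps at least two punctures, so Lemma \ref{nested} applies. The final sphere has $2kn_1+2(k+1)n_2-4kw$ punctures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{composite}]
Write $K=J\#J'$ with $J$ prime and $J'$ non-trivial, and let $S_2$ be an essential sphere for $J$ with $n\geq 2$ strings. Tie $J'$ in a small ball $B_1$ next to $S_2$. The sphere $S_2$ stays essential, since a compressing disk could be moved off $B_1$. Tubing $S_1=\partial B_1$ to $S_2$ along the short strand between them merely moves $B_1$ to the other side of $S_2$. So this strand is good, and Lemma \ref{progression}(a) gives $1+k(n-1)\in\Sigma(K)$ for all $k\geq 0$.

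Conversely, isotope an essential sphere with $n$ strings to meet minimally the annuli that split $E(K)$ into the exteriors of the prime summands. It is cut into incompressible meridional planar surfaces, with $2n_j$ boundary components say. Euler characteristic gives $n-1=\sum_j(n_j-1)$. The pieces with $n_j\geq 2$ are essential spheres for the summands. So if $n\geq 2$ some summand has an essential sphere, and if $n=2$ some summand has an essential Conway sphere. The theorem follows.
\end{proof}

It remains to find good bundles in prime knots. The next two lemmas describe what a bad bundle forces.

\begin{lem}\label{side}
Let $C$ be a bad bundle joining $S_1$ and $S_2$. Let $S$ be an essential sphere in their shell that meets $C$ in a non-empty union of levels, and let $C_i$ be the segment of $C$ from $S_i$ to the nearest of these levels.
\begin{itemize}
\item[(a)] For $i=1$ or $2$ there is a \emph{side disk} along $C_i$. This is a disk with interior disjoint from $K\cup C\cup S\cup S_1\cup S_2$, whose boundary consists of two spanning arcs of the side of $C_i$, an arc in $S_i$ and an arc in $S$. Each of the last two arcs has, outside the end of $C_i$, punctures on both of its sides.
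\item[(b)] Suppose also that $K$ is prime, $C$ has width one, and $S$, $S_i$ are Conway spheres. Then one side of the arc in $S$ contains a single puncture $x$. There is a bundle of width two that joins $S_i$ and $S$, misses $S_{3-i}$, and contains $C_i$ and the strand ending at $x$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $F=S_1\#_C S_2$, and let $D$ be a compressing disk on the outside meeting $S$ minimally. The sphere $S$ cuts $F$ into annuli in the side of $C$ and two end pieces. The end pieces are the spheres $S_i$ with a disk removed and a collar added. All these pieces are incompressible, so $D$ meets $S$.

An outermost arc $a$ cuts off a disk $\Delta$, bounded by $a$ and an arc $b$ in one of the pieces. If $b$ cut an unpunctured disk off its piece, we could slide $\partial\Delta$ into $S$. Then $a$ would cut an unpunctured disk off $S-C$, against minimality. By (B), $b$ is not a spanning arc of one of the annuli. So $b$ is an essential arc of an end piece, and $\Delta$ is a side disk.

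(b) The disk $\Delta$ and a strip in the side of $C_i$ form an annulus $A$ from $S$ to $S_i$ whose boundary on $S$ surrounds $x$ alone. Let $Q$ be the ball that $A$ cuts from the shell of $S$ and $S_i$ on the side of $x$. The disk $Q\cap S_i$ has one or three punctures. If it had three, then $A$, $Q\cap S$ and the other disk of $S_i$ would form a twice-punctured sphere with essential spheres on both sides, contrary to (P). So $Q$ meets $K$ in one arc. By (P) this arc is unknotted and $Q$ does not contain $S_{3-i}$. Then $C_i\cup N(\Delta)\cup Q$ is the required bundle.
\end{proof}

A tangle is \textit{trivial} if its strings are simultaneously parallel into the boundary. Its exterior is then a handlebody.

\begin{lem}\label{compress}
Let $K$ be prime, and let $Q$ be a ball that meets $K$ in $m$ arcs and is disjoint from some essential sphere. Suppose that $Q\cap E(K)$ is $\pi_1$-injective in $E(K)$. Then either the tangle in $Q$ is trivial, or $Q$ contains a ball bounded by an essential sphere with at most $m$ strings. If $\partial Q$ is compressible in $Q$, this sphere can be taken to have fewer than $m$ strings.
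\end{lem}
\begin{proof}
Split $Q$ along compressing disks for as long as possible. We get balls $Q_j$ whose boundaries are incompressible from within and whose exteriors are $\pi_1$-injective in $E(K)$. If some $Q_j$ has at least two strings, then $\partial Q_j$ is essential. Otherwise every $Q_j$ has one string, which is unknotted by (P), and the tangle is trivial.
\end{proof}

Cutting along incompressible surfaces preserves $\pi_1$-injectivity. So the lemma applies to the ball $Y-N(s)$, where $s$ is a through strand of a shell $Y$.

\section{Knots with essential tangle decompositions with every number of strings}\label{conway}

In the next three propositions $K$ is prime and is not a satellite of wrapping number two. By Lemma \ref{progression}(a), it suffices to find two essential Conway spheres joined by a good strand. We use the following theorem of Gordon \cite{Go}.
\begin{itemize}
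\item[(G)] Let $\mathcal C$ be a set of $g+1$ disjoint simple closed curves on the boundary of a handlebody $X$ of genus $g$. Suppose that attaching $2$-handles along any proper subset of $\mathcal C$ gives a handlebody. Then $\mathcal C$ bounds a planar surface $P\subset\partial X$ with $(X,P)\cong(P\times I,P\times\{0\})$.
\end{itemize}

\begin{prop}\label{three}
If there are three disjoint balls $B_1,B_2,B_3$ bounded by essential Conway spheres $S_1,S_2,S_3$, then some two essential Conway spheres are joined by a good strand.
\end{prop}
\begin{proof}
Record the balls in the order in which $K$ visits them, ignoring immediate repetitions. This cyclic word uses three letters, so it has three consecutive letters that are distinct. Hence some through strand between two of the spheres crosses the third. If this strand is good we are done. Otherwise, by Lemma \ref{side} and after renumbering, there is a bundle $C$ of width two that joins $S_1$ and $S_3$ and misses $B_2$.

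Let $S'$ bound a regular neighborhood of $B_1\cup C\cup B_3$. It is incompressible on the inside by Lemma \ref{inside}. A compressing disk on the outside could be moved off $S_2$, and would then give a twice-punctured sphere separating $S_1$ from $S_2$, contrary to (P). So $S'$ is an essential Conway sphere.

The two strands of $C$ cannot be joined to each other in both $B_1$ and $B_3$, because $K$ is connected. So we may assume that each of the strings $u,v$ of $B_3$ has exactly one end in $C$. An annulus $A$ divides the shell of $S_1$ and $S'$ into a bundle of width two and a ball $V\cong C\cup B_3$. We regard $u$ and $v$ as the strings of $V$. They are through strands, and we show that one of them is good.

Let $X$ be the exterior of $u\cup v$ in $V$. The core $\gamma$ of $A$ and the meridians $\mu_u,\mu_v$ cut $\partial X$ into two pairs of pants. Any two of these curves form a basis of $H_1(X)$, and attaching $2$-handles along any two gives a ball.

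Suppose that $u$ is bad. We claim that there is a disk in $X$, disjoint from $\gamma\cup\mu_v$, that separates $\gamma$ from $\mu_v$. Take a compressing disk $D$ on the outside of $S_1\#_u S'$, meeting $A$ minimally and hence in spanning arcs. If $D\cap A=\emptyset$, then $D\subset X$ and $\partial D$ is an essential curve missing $\gamma\cup\mu_v$. Being null-homologous in $X$, it separates $\gamma$ from $\mu_v$. If $D\cap A\neq\emptyset$, let $\Delta$ be an outermost disk. It does not lie in the bundle, whose two ends are disjoint. So $\Delta\subset X$ meets $\gamma$ once and misses $\mu_v$, and the frontier of $N(\Delta\cup\gamma)$ is the required disk.

Thus $X$ is a boundary connected sum of two knot exteriors $X'$ and $X''$, with meridians $\mu_v$ and $\gamma$ respectively. Suppose that $X''$ is not a solid torus. Its complement is then a knotted solid torus containing $K$, in which $\gamma$ bounds a twice-punctured meridian disk. As $\gamma$ is non-trivial in $\pi_1E(K)$, the wrapping number is two, which we have excluded. Suppose that $X'$ is not a solid torus. Then $K$ has wrapping number one in the complement of $X'$. Being prime, $K$ is a core of this solid torus, which is impossible because the solid torus contains the essential sphere $S_1$.

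Therefore $X$ is a handlebody, and attaching a $2$-handle along $\gamma$ or along $\mu_v$ gives a solid torus. If $v$ is bad as well, the same holds for $\mu_u$. Then (G) shows that $X$ is a product over one of the two pairs of pants. This makes the tangle in $B_3$ trivial, a contradiction.
\end{proof}

\begin{prop}\label{four}
If two non-parallel essential Conway spheres have a shell $Y$ with four through strands, then some two essential Conway spheres are joined by a good strand.
\end{prop}
\begin{proof}
By Proposition \ref{three} we may assume that no ball in $Y$ is bounded by an essential Conway sphere. Suppose that all four strands are bad. By Lemmas \ref{inside} and \ref{compress}, for each strand $s$ the $3$-string tangle in $Y-N(s)$ is trivial. So $Y\cap E(K)$ is a handlebody of genus three, and the four meridians satisfy the hypothesis of (G). These meridians cut its boundary into the two punctured spheres. Hence (G) says that the spheres are parallel, a contradiction.
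\end{proof}

\begin{prop}\label{two}
Let $S_1,S,S_2$ be disjoint essential Conway spheres, with $S$ separating the other two. Suppose that the shell $Y_i$ of $S_i$ and $S$ has exactly two through strands, for $i=1,2$. Then $S_1$ and $S_2$ are joined by a good strand.
\end{prop}
\begin{proof}
Since $K$ is connected, exactly one puncture of $S$ lies on a through strand of both shells. So we can label the punctures $a,b,c,d$ as follows. The through strands of $Y_1$ end at $a$ and $b$, and a hook of $Y_1$ joins $c$ to $d$. The through strands of $Y_2$ end at $a$ and $c$, and a hook of $Y_2$ joins $b$ to $d$. Let $t$ be the strand that runs from $S_1$ through $b$, $d$, $c$ to $S_2$. We show that $t$ is good.

Let $T$ be the torus obtained by tubing $S$ along the hook $bd$. Its punctures are $a$ and $c$. It has no compressing disk in $Y_2$. Indeed, a compression would give a twice-punctured sphere, possibly together with an unpunctured torus. Such a torus cannot separate $S_1$ from $S_2$, so the sphere would, contrary to (P).

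Suppose that $t$ is bad. By Lemma \ref{side} and symmetry, the two through strands of $Y_1$ lie in a bundle of width two. Isotope $S$ across this bundle, so that $S$ and $S_1$ share a disk containing $a$ and $b$. The rest of $S$ is a disk $E$ containing $c$ and $d$, and $E$ cuts a ball $R$, containing the hook $cd$, from the shell of $S_1$ and $S_2$. Let $P$ be the pair of pants $E-N(t)$. It cuts $F=S_1\#_t S_2$ into four pieces:
\begin{itemize}
\item[(1)] the disk $S_1\cap R$;
\item[(2)] the tube along the hook $cd$;
\item[(3)] the shared disk, with the tube along the hook $bd$ attached;
\item[(4)] the sphere $S_2$, with the tube from $c$ attached.
\end{itemize}
None of these has a compressing disk on the outside of $F$; for (3) this holds because it is an essential subsurface of $T$. So a compressing disk for $F$ meets $P$. Make the intersection minimal. An outermost disk $\Delta$ is bounded by an essential arc $e$ of $P$ and an arc $f$ in one of the four pieces. As in Lemma \ref{side}, $f$ does not cut an unpunctured disk off its piece.

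In case (1) the arc $e$ separates $c$ from $d$. Then $\Delta$ separates the ends of the hook $cd$ in $R$ without meeting the hook, which is impossible. Case (2) contradicts (B). In case (3) the curve $\partial\Delta$ lies on $T$, so it bounds an unpunctured disk there, and $e$ is inessential in $P$. In case (4) both ends of $e$ lie on the circle around $c$, and $e$ separates $d$ from $\partial E$. So $\Delta$ is a side disk along the last segment of $t$. The argument of Lemma \ref{side}(b) then gives a through strand of $Y_2$ ending at $d$, and there is none. Hence $t$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is composite, apply Theorem \ref{composite}. Otherwise we may assume that $K$ is as in the three propositions. Under hypothesis (b), Proposition \ref{four} applies. Under hypothesis (a), either the three spheres bound disjoint balls, or one of them separates the other two. In the first case Proposition \ref{three} applies. In the second case Proposition \ref{four} applies if one of the two shells has four through strands, and Proposition \ref{two} applies if neither does. So two essential Conway spheres are joined by a good strand. Lemma \ref{progression}(a) now gives $2+k\in\Sigma(K)$ for all $k\geq 0$.
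\end{proof}

For the corollaries we also need upper bounds on $\Sigma(K)$. An essential sphere $F$ is \textit{meridionally compressible} if some once-punctured disk meets $F$ exactly in its boundary, and this boundary does not bound a once-punctured disk in $F$. Surgery along the disk writes $F=F_1\#_s F_2$, where $F_1,F_2$ are essential spheres with fewer strings and $s$ is good. Taking $F$ with the fewest strings, we get the following.
\begin{itemize}
\item[(M)] If a prime knot has a meridionally compressible essential sphere, then it has two meridionally incompressible essential spheres joined by a good strand.
\end{itemize}
A strand is bad if it lies in a bundle of width two joining the same spheres, because the other strand of the bundle is then parallel into the tube. In particular the two spheres in (M) are not parallel.

A meridionally incompressible essential sphere is an incompressible suborbifold of the orbifold with underlying space $S^3$ and cone angle $\pi$ along $K$. An essential $2$-suborbifold of a Seifert fibered $3$-orbifold is isotopic to a vertical or a horizontal one \cite{BS}.

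\begin{proof}[Proof of Corollary \ref{plat}]
The plat has one component for either parity of $\alpha$. Its diagram is prime, reduced and alternating, with $10+\alpha$ crossings. So the knots are distinct, and they are hyperbolic by \cite{Me}.

Let $S_1$ enclose the two $\sigma_2$ twist regions and the two arcs connecting them, and define $S_2$ in the same way for $\sigma_4$. Each encloses a sum of two rational tangles with denominators $2$ and $3$, whose double branched cover is a trefoil exterior. The shell contains the $\sigma_3$ twist region and the two middle caps of the plat, and these caps form a bundle of width two. The double branched cover of the shell is Seifert fibered over an annulus with one cone point of order $\alpha$. Hence $S_1$ and $S_2$ are essential and not parallel. By \cite{GR} the tunnel number is at least two. As $K_\alpha$ is a $6$-plat, its tunnel number is two and its bridge number is three.

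If $\alpha$ is odd, the shell has four through strands and Theorem \ref{main}(b) applies.

Let $\alpha$ be even, and let $F$ be a meridionally incompressible essential sphere meeting $S_1\cup S_2$ minimally. Its pieces are vertical or horizontal. A horizontal piece misses $K_\alpha$. It is planar, and its boundary curves have even linking number with $K_\alpha$, so it lifts homeomorphically to the double branched cover. A horizontal surface in a trefoil exterior has positive genus. So the pieces of $F$ in the two tangles are vertical.

On each $S_i$ the fibers from the two sides have slopes $0$ and $\infty$ in the diagram, so they lift to curves meeting once. Therefore, if $F$ meets $S_1\cup S_2$, it has a horizontal piece in the shell each of whose boundary curves meets a fiber once. The lift of this piece covers the base with degree $d$, a multiple of $\alpha$, and has $2d$ boundary curves. Its genus $g$ then satisfies $2-2g=d+d/\alpha\geq 3$, which is absurd.

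So $F$ is vertical in one of the three pieces, and it is parallel to $S_1$ or $S_2$. The only through strands between $S_1$ and $S_2$ are the two caps, and these are bad. By (M) there are no other essential spheres.
\end{proof}

\begin{proof}[Proof of Corollary \ref{montesinos}]
Let $r\geq 5$. At most one of the rational tangles has even denominator, so we can choose one with odd denominator. Group the others into two consecutive sums, each of length at least two. These are bounded by non-parallel essential Conway spheres whose shell has four through strands. Since $K$ is not a satellite \cite{Oe}, Theorem \ref{main}(b) applies.

Let $r\leq 4$. The orbifold is Seifert fibered over a mirrored polygon with $r$ corners. It has no closed horizontal suborbifold, because the double branched cover is a rational homology sphere. The incompressible vertical suborbifolds are the Conway spheres lying over arcs that have at least two corners on each side. There are none if $r\leq 3$. If $r=4$ they exist, and any two disjoint ones are parallel. Now apply (M).
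\end{proof}

\section{Hyperbolic knots with many disjoint essential tangle decompositions}\label{many}

In this section $K$ is hyperbolic. We use the following theorem of Freedman and Freedman \cite{FF}.
\begin{itemize}
\item[(F)] For a compact $3$-manifold $X$ and an integer $b$ there is a constant $c(X,b)$ with this property. Among more than $c(X,b)$ disjoint incompressible surfaces in $X$, all with first Betti number less than $b$ and none a boundary parallel disk or annulus, two are parallel.
\end{itemize}
We apply it only to handlebodies of genus at most $2m$, so the constant depends only on $m$.

\begin{prop}\label{balls}
For every $m$ there is $N'(m)$ with the following property. If there are $N'(m)$ disjoint balls bounded by essential spheres with at most $m$ strings, then $\Sigma(K)$ contains an infinite arithmetic progression.
\end{prop}
\begin{proof}
We use induction on $m$. The case $m=1$ is vacuous because $K$ is prime. Below, \textit{many} means a number that tends to infinity with the number of balls, for fixed $m$ and independently of $K$.

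Call a bundle \textit{long} if there are many balls $B_1,\ldots,B_M$ of the family such that:
\begin{itemize}
\item each sphere $S_i=\partial B_i$ meets the bundle in a non-empty union of levels;
\item the ends of the bundle lie outside these balls;
\item the balls meet the bundle in disjoint segments, in the order $1,\ldots,M$.
\end{itemize}
A long bundle has width at most $m$. So it suffices to find one, and to show that from a long bundle we obtain either the desired progression or a wider long bundle.

\smallskip
\noindent\textit{Step 1. There is a long bundle of width one.}
Cut $K$ open at a point outside the balls. To each ball assign the smallest subarc containing all its strings. Either many of these intervals are pairwise disjoint, and we are done, or many have a common point. In the second case, keep the balls whose intervals contain this point, except one that may contain the point itself, and keep only the part of the arc on one side of the point. Each remaining ball is still visited, but fewer times. After at most $m-1$ repetitions each ball is visited once, and the intervals are disjoint.

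\smallskip
\noindent\textit{Step 2. A good bundle, or a side disk.}
Let $C$ be a long bundle of width $w$. Each $S_i$ has more than $w$ strings. Otherwise $B_i\cap K$ would be a single segment of $C$. That segment cannot be knotted in $B_i$, since $K$ is atoroidal, and it cannot be unknotted, since $S_i$ is essential.

Consider the segment of $C$ from its last exit from $B_1$ to its first entry into $B_M$. If it is good, Lemma \ref{progression}(b) gives an infinite progression. If it is bad, apply Lemma \ref{side}(a) with $S=S_h$, where $h=\lfloor M/2\rfloor$. By symmetry we may assume that there is a side disk $\Delta$ along the segment $C_1$ from $S_1$ to $S_h$.

Make $\Delta$ meet $S_2,\ldots,S_{h-1}$ minimally. By (B), no arc of intersection has both ends on the same spanning arc of $C_1$. So all the arcs cross $\Delta$ in parallel, one for each level in which these spheres meet $C_1$. Let $Y$ be the shell of $S_1$ and $S_h$, and let $U=N(C_1\cup\Delta)\subset Y$. Then $U$ is an annulus times an interval, with $K$ vertical and the intermediate spheres horizontal. Its frontier consists of two annuli. These are incompressible, because the arc $\Delta\cap S_1$ has punctures on both sides. They cut two balls from $Y$.

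Each intermediate sphere $S_i$ meets $U$ in at least two annuli, each with $w$ punctures. So at least two components of $S_i-U$ are disks. These are bounded by cores of the frontier annuli, so they are punctured, and one of them, $E_i$, has at most $m-w$ punctures. Many of the disks $E_i$ lie in the same one of the two balls, say $Q$, and have the same number $q\leq m-w$ of punctures. Keep only these disks. They cut $Q$ into a row of balls.

\smallskip
\noindent\textit{Step 3. Smaller spheres, or a wider bundle.}
Divide the disks into $N'(m-1)$ consecutive groups, each with many members. The ball between the first and last disks of a group has $q\leq m-1$ strings. Its exterior is $\pi_1$-injective, being obtained from $E(K)$ by successive cuts along incompressible surfaces. If none of these tangles is trivial, Lemma \ref{compress} gives $N'(m-1)$ disjoint balls bounded by essential spheres with at most $m-1$ strings, and we are done by induction.

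So suppose that one of them is trivial. We claim that many consecutive disks of its group cobound a bundle $Q^*$ of width $q$, in which they are levels. If $q=1$ this follows from (P). If $q\geq 2$, apply (F) in the exterior of the trivial tangle, which is a handlebody: many of the punctured disks are parallel there. The two end disks have negative Euler characteristic. Hence two parallel boundary curves lie either both on the frontier of $U$ or both around the same string, and the parallelism extends to a bundle.

Consider an intermediate sphere $S_i$ whose disk $E_i$ lies in the interior of this range. Each component of $S_i\cap Q^*$ is incompressible in the product $Q^*\cap E(K)$, misses the ends, and has horizontal boundary curves. So it is either isotopic to a level or an annulus parallel into the side \cite[Section 3]{Wa}. An outermost annulus of the second kind has a boundary compressing disk that extends across $U$ to contradict (B). So all the components are levels. The union of $Q^*$ and the part of $U$ alongside it is therefore a long bundle of width $w+q>w$.
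\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the tree dual to the given spheres. If it has at least $N'(m)$ leaves, Proposition \ref{balls} applies. Otherwise, for $N(m)$ large, it contains a path as long as we wish. Divide the spheres of this path into $N'(2m)$ consecutive groups of equal size. Let $Y$ be the shell of the first and last spheres of a group, and let $s$ be a through strand of $Y$. The tangle in $Y-N(s)$ has fewer than $2m$ strings.

If this tangle were trivial, $Y\cap E(K)$ would be a handlebody of genus less than $2m$. The intermediate spheres of the group are incompressible in it. They are also pairwise non-parallel in it, because meridians of different strands are not parallel on its boundary. For large groups this contradicts (F). So, by Lemma \ref{compress}, each of the shells contains a ball bounded by an essential sphere with fewer than $2m$ strings. These $N'(2m)$ balls are disjoint, and Proposition \ref{balls} completes the proof.
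\end{proof}

Finally, we explain the hypotheses on satellites. Let $J$ be a connected sum of many trefoils, and let $K$ be a $(p,1)$-cable of $J$ with $p\geq 2$. The decomposing annuli of $E(J)$ give as many disjoint non-parallel essential spheres for $K$ as we like. On the other hand, an essential sphere for $K$ can be isotoped to meet the cabling solid torus in meridian disks with $p$ punctures each, and to meet $E(J)$ in essential meridional planar surfaces. The latter are annuli, by Theorem \ref{composite}. So the sphere consists of two disks and one annulus, and $\Sigma(K)=\{p\}$. Thus Theorem \ref{general} fails for general prime knots, and the case $p=2$ shows that the exception in Theorem \ref{main} does occur.

\end{document}
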